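# Approximate equilibria on a grid, by shuffling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arieli and Babichenko proved that every game has a weak approximate Nash equilibrium on a grid whose size does not depend on the number of players. We prove this, with a better bound, by one shuffle and one chain of inequalities. The proof uses only Nash's theorem and the inequalities of Jensen and Markov. Two supplements follow. The first shows that, for a fixed number of actions and a small fixed $\varepsilon$, the grid size needed for an $\varepsilon$-Nash equilibrium of an $n$-player game is $\Theta(\sqrt{\log n})$. The second reduces Arieli and Babichenko's lower bound for correlated equilibria to a few lines of linear algebra.

## 1. The theorem and previous work

A game has $n$ players, each with action set $[m]$ and a payoff function $u_i:[m]^n\to[0,1]$. We identify a mixed profile $s=(s_1,\dots,s_n)$ with the product distribution it defines. For a function $f$ on $[m]^n$ we write $f(s)=\mathbb E_{a\sim s}f(a)$.

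The profile $s$ is *$k$-uniform* if every probability $s_i(b)$ is a multiple of $1/k$. Player $i$ is *$\varepsilon$-unhappy* at $s$ if $u_i(b,s_{-i})-u_i(s)>\varepsilon$ for some action $b$. The profile is an *$\varepsilon$-Nash equilibrium* if no player is $\varepsilon$-unhappy, and an *$(\varepsilon,\delta)$-weak approximate Nash equilibrium* if at most $\delta n$ players are. Throughout, $\varepsilon,\delta\in(0,1)$ and $k$ is a positive integer.

The main theorem of Arieli and Babichenko [1, Theorem 1] says that a $k$-uniform $(\varepsilon,\delta)$-weak approximate Nash equilibrium exists for every

$$k\ge \frac{32}{\varepsilon^2}\ln\frac{8m}{\varepsilon\delta}.$$

We prove the following stronger statement.

**Theorem 1.** *Every $n$-player $m$-action game has a $k$-uniform $(\varepsilon,\delta)$-weak approximate Nash equilibrium for every*

$$k\ge \frac{2}{\varepsilon^2}\ln\frac m\delta .$$

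The method of sampling from an exact equilibrium goes back to Althöfer [2] and to Lipton, Markakis and Mehta [3]. With many players, the difficulty is that a payoff at the sampled profile is not a sum of independent terms. Babichenko, Barman and Peretz [4, 5] overcame this with a concentration inequality for products of empirical distributions. They obtained $k$-uniform $\varepsilon$-Nash equilibria for $k>8\varepsilon^{-2}\ln(8mn/\varepsilon)$.

The proof in [1] quotes that inequality. Together with the proof of the inequality in [4], it is the simplest earlier proof that I know. The proof below does not use the inequality.

## 2. Proof of Theorem 1

Let $x$ be a Nash equilibrium. Each player $j$ independently draws a deck of $k$ actions, i.i.d. from $x_j$. Let $s_j$ be the distribution of a uniformly random card of her deck, so that the random profile $s$ is $k$-uniform.

Now the players shuffle their decks independently and play one card per round. Let $a^t$ be the pure profile played in round $t=1,\dots,k$. Then:

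- **(A)** *The profiles $a^t$ are independent, each with law $x$.* Indeed, a shuffled i.i.d. sequence is still i.i.d.
- **(B)** *Given $s$, each $a^t$ has law $s$.* Indeed, given the decks, the players' $t$-th cards are independent, and each is uniform in its own deck.

Fix a player $i$ and an action $b$, and let $g(a)=u_i(b,a_{-i})-u_i(a)\in[-1,1]$. Since $x$ is an equilibrium, $g(x)\le0$. We have

$$
e^{k\varepsilon^2}\,\mathbb P\big(g(s)>\varepsilon\big)
\;\le\;\mathbb E\,e^{\varepsilon k g(s)}
\;\le\;\mathbb E\,e^{\varepsilon\sum_t g(a^t)}
\;\le\;\big(\cosh\varepsilon+g(x)\sinh\varepsilon\big)^k
\;\le\;e^{k\varepsilon^2/2}. \tag{1}
$$

The four inequalities hold for the following reasons.

1. The first is Markov's inequality.
2. The second is Jensen's inequality, since $kg(s)=\mathbb E\big[\sum_t g(a^t)\mid s\big]$ by (B).
3. The third follows from (A) and the convexity bound $e^{\varepsilon z}\le\cosh\varepsilon+z\sinh\varepsilon$ for $|z|\le1$.
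4. The fourth follows from $g(x)\le0$ and $\cosh\varepsilon\le e^{\varepsilon^2/2}$.

Thus each of the $nm$ deviations $(i,b)$ gains more than $\varepsilon$ at $s$ with probability at most $e^{-k\varepsilon^2/2}\le\delta/m$. The expected number of $\varepsilon$-unhappy players is therefore at most $\delta n$, and some outcome $s$ has at most that many. ∎

## 3. What is new in this proof

Between the initial sampling and the final count of unhappy players, the earlier proof [1, 4] has four stages.

1. It expands $u_i(b,s_{-i})$ as an average over $k^{n-1}$ tuples of sample indices, and groups these into orbits under cyclic shifts.
2. It applies Hoeffding's inequality to each orbit.
3. It bounds the error of each orbit by an auxiliary threshold plus an indicator, and then applies a second tail bound to the fraction of bad orbits. This is the source of the term $\ln(1/\varepsilon)$.
4. It combines two-sided estimates for all $m$ payoffs into a regret bound, using the fact that every sampled action is a best reply to $x_{-i}$.

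Line (1) replaces all four stages, and it includes the exponential estimate that stage 2 quotes. There is no orbit decomposition and no auxiliary threshold. No payoff has to be approximated, because we bound the gain from a deviation directly.

The ingredients are classical. Passing an exponential moment through an average by Jensen's inequality is Hoeffding's device for U-statistics [6, §5], and the convexity bound is also from [6]. Fact (B) is the familiar description of a U-statistic as a conditional expectation. The contribution here is to see that (A) and (B), applied to the deviation gain, already give the whole theorem.

Unlike the orbit decomposition, line (1) does not need $s$ to be the empirical distribution of the play. It holds for any coupling that satisfies (A) and (B). The next section makes use of this. **Nothing below is needed for Theorem 1.**

## 4. First supplement: the sharp grid size

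Babichenko and Peretz [4, Questions 1 and 2] asked whether bounded denominators suffice for $\varepsilon$-Nash equilibria of two-action games, and whether logarithmic denominators are necessary. The first question is also left open in [1]. The next theorem, which to my knowledge is new, answers both negatively.

**Theorem 2.**

**(a)** *Let $m\ge2$ and $K=\big\lceil\max\{8\varepsilon^{-2}\ln(m/\delta),\,4m/\varepsilon\}\big\rceil$. Every $n$-player $m$-action game has a $k$-uniform $(\varepsilon,\delta)$-weak approximate Nash equilibrium for every $k\ge4m\sqrt{2mK/\varepsilon}$.*

**(b)** *If $n\ge2^{2400k^2}$, there is an $n$-player two-action game with no $\frac15$-Nash equilibrium in which all the players' probabilities are fractions with denominators at most $k$.*

Fix $m\ge2$ and $\varepsilon\le\frac15$. Taking $\delta=1/(2n)$ in (a), and duplicating an action in (b), shows that the least $k$ that guarantees a $k$-uniform $\varepsilon$-Nash equilibrium is $\Theta(\sqrt{\log n})$. A weak equilibrium with $\delta<1/n$ has no unhappy player. Hence the least $k$ that guarantees a weak equilibrium for all $n$ is $\Theta(\sqrt{\log(1/\delta)})$ as $\delta\to0$.

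### The upper bound

The idea is that a grid of size $k$ allows (A) and (B) to hold for order $k^2$ rounds.

**Lemma.** *Let $p$ be a distribution on $[m]$, $m\ge2$, with all $p_c\ge\eta>0$. Let $K\ge2/\eta$ be an integer, and let $k\ge4m\sqrt{K/\eta}$. There is a coupling of a random $k$-uniform distribution $y$ with i.i.d. samples $w_1,\dots,w_K$ from $p$ such that, given $y$, each $w_t$ has law $y$.*

*Proof.* We first round $p$ by systematic sampling. Let $P_c=p_1+\dots+p_c$, with $P_0=0$. Take $U$ uniform in $[0,1)$ and set

$$y_c=\frac{\lfloor kP_c+U\rfloor-\lfloor kP_{c-1}+U\rfloor}{k}.$$

Then $y$ is a $k$-uniform distribution, $\mathbb Ey=p$, and $|y_c-p_c|\le1/k$. Take $w=(w_1,\dots,w_K)$ i.i.d. from $p$, independently of $y$. We will reweight this joint law. All expectations below refer to the law before reweighting.

Let $Z_c=\#\{t:w_t=c\}-Kp_c$. Its variance is $\sigma_c^2=Kp_c(1-p_c)\ge K\eta/2\ge1$. The binomial fourth moment satisfies $\mathbb EZ_c^4\le3\sigma_c^4+\sigma_c^2\le4\sigma_c^4$. Hölder's inequality then gives $\mathbb E|Z_c|\ge\sigma_c^3/(\mathbb EZ_c^4)^{1/2}\ge\sigma_c/2$. Hence the function

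$$h_c(w)=\frac{K(1-p_c)}{\mathbb E|Z_c|}\,\big(\operatorname{sgn}Z_c-\mathbb E\operatorname{sgn}Z_c\big)$$

has mean zero and satisfies $|h_c|\le4\sqrt{K/\eta}$. Moreover,

$$\mathbb E\big[h_c\mathbf 1\{w_t=d\}\big]=\mathbf 1\{c=d\}-p_d. \tag{2}$$

For $d=c$, symmetry in $t$ makes the left side $\mathbb E[h_cZ_c]/K=1-p_c$. It follows that $\mathbb E[h_c\mathbf 1\{w_t\ne c\}]=-(1-p_c)$. Given $Z_c$ and the event $w_t\ne c$, each value $d\ne c$ of $w_t$ has probability $p_d/(1-p_c)$. This proves (2) for $d\neq c$.

Now reweight the law of $(y,w)$ by the density

$$D=1+\sum_c(y_c-p_c)\,h_c(w).$$

It is nonnegative by the choice of $k$. Its average over either $y$ or $w$ is $1$, so both marginals are unchanged. By (2), the new conditional probability of $w_t=d$ given $y$ is

$$p_d+\sum_c(y_c-p_c)\big(\mathbf 1\{c=d\}-p_d\big)=y_d. \qquad ∎$$

*Proof of Theorem 2(a).* Put $\gamma=\varepsilon/2$. Take a Nash equilibrium of the game in which each chosen action is independently replaced, with probability $\gamma$, by a uniformly random one. Let $x$ be the law of the actions after replacement. Every probability $x_j(c)$ is at least $\eta=\gamma/m$. Each player plays a best reply with probability at least $1-\gamma$, so every deviation gain $g$ has $g(x)\le\gamma$.

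Apply the Lemma independently to each $x_j$. This gives a random $k$-uniform profile $s$ and pure profiles $a^1,\dots,a^K$ that satisfy (A) and (B). As in (1),

$$e^{2K\gamma^2}\,\mathbb P\big(g(s)>2\gamma\big)\le\mathbb E\,e^{\gamma Kg(s)}\le(\cosh\gamma+\gamma\sinh\gamma)^K\le e^{3K\gamma^2/2},$$

where the last step uses $\sinh\gamma\le\gamma\cosh\gamma$. Thus $\mathbb P(g(s)>\varepsilon)\le e^{-K\varepsilon^2/8}\le\delta/m$, and we count unhappy players as before. ∎

### The lower bound

We build a game in which a profile on the grid reveals most players' likelier actions, and each of these players wants to contradict what is revealed. Players who observe subsets of other players appear in [1, Proposition 1]. Replicating players and taking majorities is a standard device, used for example in [7].

*Proof of Theorem 2(b).* Put $\ell=40k^2$, $B=20\ell$, $R=40\cdot2^B$ and $\theta=\frac12+\frac1{4k}$. All actions and payoffs lie in $\{0,1\}$.

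There are $B$ *base players*. For each $\ell$-subset $S\subseteq[B]$ there are also $R$ *observers*. An observer of $S$ is paid $1$ exactly when her action equals $\mathbf 1\{\sum_{j\in S}a_j>\theta\ell\}$. The *report* of $S$ is the majority action of its observers, with ties going to $0$.

Call a subset of $[B]$ *consistent* if all its $\ell$-subsets report $1$ and all $\ell$-subsets of its complement report $0$. Let $T$ be the first consistent set in a fixed order, or $\emptyset$ if there is none. Thus $T$ depends only on the observers' actions. Base player $j$ is paid $1$ exactly when $a_j\ne\mathbf 1\{j\in T\}$.

The number of players so far is at most $B+40\cdot4^B\le8^B=2^{2400k^2}$. Add dummy players to reach $n$.

Suppose there is a $\frac15$-Nash equilibrium with denominators at most $k$. Let $p_j$ be the probability that base player $j$ plays $1$, and let $H=\{j:p_j>\frac12\}$. Then $p_j\ge\theta+\frac1{4k}$ for $j\in H$, and $p_j\le\theta-\frac1{4k}$ for $j\notin H$.

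Consider an $\ell$-set $S$ that is contained in $H$ or disjoint from $H$. Call the answer $1$ correct in the first case, and $0$ in the second. By Chebyshev's inequality, the indicator that the observers of $S$ must guess differs from the correct answer with probability at most $(4k)^2/(4\ell)=\frac1{10}$. So the correct answer earns at least $\frac45$ more than the incorrect one. Each observer of $S$ therefore answers incorrectly with probability at most $\frac14$. By Chebyshev's inequality again, the report of $S$ is incorrect with probability at most $4/R=2^{-B}/10$.

By a union bound, $H$ is consistent with probability at least $\frac9{10}$. In that event $T$ is also consistent. Then $|H\setminus T|<\ell$ and $|T\setminus H|<\ell$, since an $\ell$-subset of either set would report both $0$ and $1$. Hence

$$\mathbb E\,|H\triangle T|\le2\ell+B/10=B/5.$$

So some base player $j$ has $\mathbb P(j\in H\triangle T)\le\frac15$. Her action $\mathbf 1\{j\in H\}$ earns at most $\frac15$, and her other action earns at least $\frac45$. But she plays the former with probability at least $\frac12$. She can therefore gain at least $\frac3{10}>\frac15$, a contradiction. ∎

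## 5. Second supplement: the lower bound for correlated equilibria

Arieli and Babichenko [1, Theorem 4] also construct two-action games in which every distribution supported on fewer than $\frac14\log n$ profiles gives some player at most $\frac14$, although each player can guarantee $\frac12$. This bounds from below the support of approximate correlated and coarse correlated equilibria. For $k$-uniform $\varepsilon$-coarse correlated equilibria, Balko and Čížek obtain $k=\Omega\big(\log n/(\varepsilon^2\log(1/\varepsilon))\big)$; see [8, §3.7].

We keep the idea from [1] of adding up the players' vectors modulo $2$, but let the payoffs be linear functionals of the sum. This removes the probabilistic argument of [1] and improves both of its constants.

**Theorem 3.** *For every $n\ge1$ there is an $n$-player two-action game in which each player can guarantee $\frac12$, but every distribution supported on fewer than $d=\lfloor\log_2(n+1)\rfloor$ profiles gives some player payoff $0$.*

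*Proof.* Label the players by nonzero vectors $y_i\in\mathbb F_2^d$, using every nonzero vector at least once. Choose $v_i\in\mathbb F_2^d$ with $\langle y_i,v_i\rangle=1$. For $a\in\{0,1\}^n$ define

$$\phi(a)=\sum_j a_jv_j\in\mathbb F_2^d,\qquad u_i(a)=\langle y_i,\phi(a)\rangle\in\{0,1\}.$$

Flipping $a_i$ flips $u_i$, so a fair coin guarantees player $i$ the payoff $\frac12$. Given fewer than $d$ profiles, some nonzero vector $y_i$ is orthogonal to all their images under $\phi$. Player $i$ earns $0$ at each of these profiles. ∎
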